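\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dy}{\,\mathrm dy}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\mm}{\mathsf m}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Bulk solids in a gas with adiabatic exponent below $3/2$]{Visco-elastic bulk solids in a compressible fluid with adiabatic exponent below $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A viscous barotropic gas and a nonlinear visco-elastic solid share a three-dimensional container and stick to each other along their interface. The elastic energy controls second gradients in $L^q$, $q>3$. We prove that weak solutions exist until the first collision if the reference interface is smooth and the adiabatic exponent satisfies $\gamma>\frac43+\frac1{3(q-1)}$. Earlier results for this system require $\gamma>\frac{12}7$. The new bound lies below $\frac32$ for every $q>3$, and it admits air if $q>6$. The main step is a Morrey estimate for the density up to the moving interface. It combines compensated integrability on thin space-time cells with a stopping argument.
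\end{abstract}

\maketitle

\section{Introduction}

An elastic body moving through air is the basic situation of aero-elasticity. Air has adiabatic exponent $\gamma=\frac75$, which is outside the known range of existence of weak solutions for bulk solids in a compressible fluid.

For the fluid alone, in three dimensions, weak solutions were constructed by Lions \cite{Li} for $\gamma\ge\frac95$ and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for $\gamma>\frac32$. For smaller exponents the energy bounds allow the kinetic energy to concentrate. Two recent preprints overcome this: Hong, Peng and Zhu \cite{HPZ} treat $\gamma>\frac43$ on the torus, and Liu and Zhang \cite{LZ} treat $\gamma>\frac98$ on $\R^3$. Both use estimates related to Serre's compensated integrability \cite{Se}.

The interaction with an elastic shell was studied by Breit and Schwarzacher \cite{BS} for $\gamma>\frac{12}7$. Largely deforming bulk solids were treated by Bene\v sov\'a, Kampschulte and Schwarzacher \cite{BeKS} in an incompressible fluid. Breit, Kampschulte and Schwarzacher \cite{BKS} proved the compressible analogue: weak solutions exist until the first collision if $\gamma>\frac{12}7$. In the same range, and for $C^{1,\alpha}$ boundaries, Kampschulte, Muha and Trifunovi\'c \cite{KMT} obtained solutions with a defect measure which continue beyond contact. Our aim is to extend the theorem of \cite{BKS} to exponents below $\frac32$.

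Interior estimates do not suffice for this. The test functions of the coupled problem do not vanish on the interface, so a concentration of kinetic energy there would act as an extra force on the solid. Moreover, the interface is only $C^{1,\alpha}$ in space and H\"older continuous in time.

We now describe the model. The solid has reference configuration $Q\subset\R^3$ and deformation $\eta:I\times Q\to\Omega$, where $\Omega\subset\R^3$ is the container and $I$ is a time interval. It is clamped to $\partial\Omega$ along $P\subset\partial Q$ and touches the fluid along $M=\partial Q\setminus P$. The fluid has density $\varrho$ and velocity $v$ and fills $\Omega(t)=\Omega\setminus\eta(t,\overline Q)$. The equations are
\begin{equation}\label{system}
\begin{aligned}
\partial_t\varrho+\Div(\varrho v)&=0&&\text{in }\Omega(t),\\
\partial_t(\varrho v)+\Div(\varrho v\otimes v)+\nabla p(\varrho)&=\Div\mathbb S(\nabla v)+\varrho f_f&&\text{in }\Omega(t),\\
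\varrho_s\partial_t^2\eta+DE(\eta)+D_2R(\eta,\partial_t\eta)&=f_s&&\text{in }Q.
\end{aligned}
\end{equation}
Here $\mathbb S(\nabla v)=\mu(\nabla v+\nabla v^\top-\frac23\Div v\,\mathbb I)+\lambda\Div v\,\mathbb I$, the constants $\mu,\lambda,\varrho_s$ are positive, and $p$ grows like $\varrho^\gamma$. Velocities and tractions agree on the interface, and $v=0$ on $\partial\Omega$. The model energy and dissipation are
\begin{equation}\label{model}
\begin{aligned}
E(\eta)&=\int_Q\Big(|\nabla\eta^\top\nabla\eta-\mathbb I|^2+(\det\nabla\eta)^{-a}+\tfrac1q|\nabla^2\eta|^q\Big)\dy,\\
R(\eta,b)&=\int_Q|\nabla b^\top\nabla\eta+\nabla\eta^\top\nabla b|^2\dy,
\end{aligned}
\end{equation}
with $q>3$ and $a>\frac{3q}{q-3}$, and with $E=\infty$ unless $\det\nabla\eta>0$. The following is a short form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:intro}
Let the solid and the data be as in \cite{BKS}, let $M$ be of class $C^2$, and let
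\[
\gamma>\frac43+\frac1{3(q-1)}.
\]
Then \eqref{system} has a weak solution which satisfies the energy inequality and exists until the first collision.
\end{theorem}

Thus $\gamma=\frac32$ is allowed for every $q>3$, air is allowed for $q>6$, and every $\gamma>\frac43$ is allowed if $q$ is large.

We apply \cite{BKS} to the pressures $p(\varrho)+\delta\varrho^\beta$ and let $\delta\to0$. The point is to show that, at most times, every ball of radius $s$ contains mass $O(s^{1+\varepsilon})$, including the balls which meet the solid. Potential estimates for the density play a similar role for steady flows \cite{FGS,PS}.

Around a point of high density we place a family of space-time cells, which flatten along the wall as they grow. We stop at the first cell with little momentum flux. There, Serre's inequality bounds the pressure. Depending on the shape of the cell, we use it in dimension four or two. To sum over the cells we must know that there are few of them. This follows by testing the normal momentum equation with a maximum of cusp-shaped barriers, one for each cell. All of this takes place inside the fluid, so the traction on the wall is never estimated. Section \ref{sec:wall} contains this argument, Section \ref{sec:approx} applies it to the coupled system, and Section \ref{sec:limit} carries out the limit.

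We do not reach the exponent $\frac98$ of \cite{LZ}, and we do not know whether our bound is optimal. Heuristically, it arises as follows. Put $\alpha=1-\frac3q$. The energy allows a patch of the interface of diameter $L$ to vibrate with amplitude $L^{1+\alpha}$ and speed $L^{-1/2}$. Gas of mass $L$ which fills the swept layer and moves at this speed has kinetic energy of order one. Its internal energy is $L^{3+\alpha-\gamma(2+\alpha)}$, and this diverges as $L\to0$ exactly in the range of Theorem \ref{thm:intro}.

\section{Preliminaries}

\subsection{Assumptions}

Let $q>3$, let $\Omega$ and $Q$ be bounded Lipschitz domains, and let $P\subset\partial Q$ be closed. For a given injective map $\eta_P:P\to\partial\Omega$, the admissible deformations are
\[
\mathcal E=\Big\{\eta\in W^{2,q}(Q;\Omega):\ E(\eta)<\infty,\ |\eta(Q)|=\int_Q\det\nabla\eta\dy,\ \eta|_P=\eta_P\Big\}.
\]
We call $\eta\in\mathcal E$ \emph{collision-free} if every map which equals $\eta_P$ on $P$ and is close enough to $\eta$ in $C^1(\overline Q)$ is injective on $\overline Q$ and sends $\overline Q\setminus P$ into $\Omega$. This is an open condition in $C^1(\overline Q)$.

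The hypotheses on the solid are those of \cite{BKS}.

\begin{assumption}[Solid]\label{ass:solid}\
\begin{itemize}
\item[(S)] $E$ is bounded below and weakly lower semicontinuous on $W^{2,q}(Q)$. On each sublevel set, $\eta$ is bounded in $W^{2,q}$, $\det\nabla\eta$ has a positive lower bound, and the derivative $DE(\eta)\in(W^{2,q})'$ exists, is bounded and is strongly continuous.
\item[(M)] If $\eta_k\rightharpoonup\eta$ in $W^{2,q}$ with bounded energy, then
\[
\liminf_{k\to\infty}\langle DE(\eta_k)-DE(\eta),\psi(\eta_k-\eta)\rangle\ge0
\]
for all $\psi\in C_0^\infty(Q;[0,1])$. If these pairings tend to zero for all such $\psi$, then $\eta_k\to\eta$ in $W^{2,q}$.
\item[(R)] $R:\mathcal E\times W^{1,2}(Q)\to[0,\infty)$ is $2$-homogeneous and weakly lower semicontinuous in its second argument. The derivative $D_2R\in(W^{1,2})'$ exists and is weakly continuous in the pair of arguments. On sublevel sets of $E$ one has $R(\eta,b)\ge c\|b\|_{W^{1,2}}^2$ whenever $b|_P=0$.
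\end{itemize}
\end{assumption}

\begin{remark}\label{rem:minty}
For an integral functional such as \eqref{model}, cut-offs with compact support in $Q$ only detect convergence in the interior. One should then let the cut-offs in (M) reach the interface. We therefore carry out the monotonicity argument for all smooth $\psi$ vanishing near $P$. For \eqref{model}, our limit passage then needs no appeal to (M); see Section \ref{sec:solid}.
\end{remark}

\begin{assumption}[Interface and pressure]\label{ass:p}
The surface $M$ is locally of class $C^{1,\alpha_0}$, where $0<\alpha_0\le1-\frac3q$. The pressure $p\in C^1([0,\infty))\cap C^2((0,\infty))$ satisfies $p(0)=0$ and $p'>0$ on $(0,\infty)$, and $p'(z)z^{1-\gamma}$ has a finite positive limit as $z\to\infty$, where
\begin{equation}\label{gamma}
\gamma>\frac{3+\alpha_0}{2+\alpha_0}.
\end{equation}
\end{assumption}

For $\alpha_0=1-\frac3q$ this is the bound of Theorem \ref{thm:intro}. We set $H(z)=z\int_1^zp(s)s^{-2}\,\mathrm ds$.

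\subsection{Weak solutions and the main theorem}

Fix $T<\infty$. We assume that $\eta_0\in\mathcal E$ is collision-free and that
\begin{equation}\label{data}
\begin{gathered}
\eta_1\in L^2(Q),\qquad0\le\varrho_0\in L^\gamma(\Omega(0)),\qquad|m_0|^2/\varrho_0\in L^1(\Omega(0)),\\
f_f\in L^2(0,T;L^\infty(\Omega)),\qquad f_s\in L^2((0,T)\times Q),
\end{gathered}
\end{equation}
where $m_0=0$ on $\{\varrho_0=0\}$. As in \cite{BKS}, we extend $v$ to the solid by $v\circ\eta=\partial_t\eta$ and put $\varrho=0$ there. Outside $\Omega$ both functions are zero. A \emph{weak solution} on $I=(0,T_*)$ is a triple
\begin{gather*}
\eta\in L^\infty(I;W^{2,q}(Q))\cap W^{1,2}(I;W^{1,2}(Q)),\\
v\in L^2(I;W^{1,2}_0(\Omega)),\qquad0\le\varrho\in C_w(\overline I;L^\gamma(\Omega))
\end{gather*}
which obeys these conventions, has $\eta(t)\in\mathcal E$, and satisfies the following.
\begin{itemize}
\item For all $\psi\in C_c^\infty([0,T_*)\times\R^3)$,
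\begin{equation}\label{con}
\int_I\int_\Omega\varrho(\partial_t\psi+v\cdot\nabla\psi)\dx\dt=-\int_{\Omega(0)}\varrho_0\psi(0)\dx.
\end{equation}
\item For all $b\in C_c^\infty([0,T_*)\times\Omega;\R^3)$, with $\phi=b\circ\eta$,
\begin{multline}\label{mom}
\mathcal L(b)+\int_I\int_Q(\varrho_s\partial_t\eta\cdot\partial_t\phi+f_s\cdot\phi)\dy\dt-\int_I\langle DE(\eta)+D_2R(\eta,\partial_t\eta),\phi\rangle\dt\\
=-\int_{\Omega(0)}m_0\cdot b(0)\dx-\int_Q\varrho_s\eta_1\cdot\phi(0)\dy,
\end{multline}
where the fluid contributes
\[
\mathcal L(b)=\int_I\int_{\Omega(t)}\Big(\varrho v\cdot\partial_tb+\big(\varrho v\otimes v+p(\varrho)\mathbb I-\mathbb S(\nabla v)\big):\nabla b+\varrho f_f\cdot b\Big)\dx\dt.
\]
\item For almost every $s\in I$,
\begin{multline}\label{ene}
\mathscr E(s)+\int_0^s\Big(\int_{\Omega(t)}\mathbb S(\nabla v):\nabla v\dx+2R(\eta,\partial_t\eta)\Big)\dt\\
\le\mathscr E_0+\int_0^s\Big(\int_\Omega\varrho f_f\cdot v\dx+\int_Qf_s\cdot\partial_t\eta\dy\Big)\dt.
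\end{multline}
Here $\mathscr E=\int_\Omega(\frac12\varrho|v|^2+H(\varrho))\dx+\frac{\varrho_s}2\int_Q|\partial_t\eta|^2\dy+E(\eta)$, and $\mathscr E_0$ is the energy of the data.
\end{itemize}
Thus we use the integrated energy inequality, as in \cite[Theorem 1.1]{BKS} and \cite{KMT}. We do not claim its differential form.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{ass:solid} and \ref{ass:p} and \eqref{data} hold. Then there is a weak solution on $(0,T_*)$ with $0<T_*\le T$, where either $T_*=T$ or $\eta(T_*)$ is not collision-free. The continuity equation holds in the renormalised sense.
\end{theorem}

\subsection{Results from the literature}

Our approximate solutions come from the following theorem, which is the three-dimensional case of \cite[Theorems 1.1 and 2.11]{BKS}.

\begin{theorem}\label{thm:BKS}
The existence statement of Theorem \ref{thm:main} holds if $\gamma>\frac{12}7$.
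\end{theorem}

We also use four general facts.

\emph{Compensated integrability} \cite{Se}. Let $N\ge2$ and let $\mathbb A\in L^1(\R^N;\R^{N\times N})$ be symmetric, positive semidefinite and compactly supported, with $\Div\mathbb A\in L^1$. Then
\begin{equation}\label{serre}
\int_{\R^N}(\det\mathbb A)^{\frac1{N-1}}\le c_N\prod_i\|(\Div\mathbb A)_i\|_{L^1}^{\frac1{N-1}}.
\end{equation}
Serre's inequality has $\|\Div\mathbb A\|_{L^1}^{N/(N-1)}$ on the right. To obtain \eqref{serre}, apply it to $y\mapsto(\det B)^{-1}B\mathbb A(B^{-1}y)B$ and optimise over positive diagonal matrices $B$.

\emph{The trace inequality of Adams} \cite{Ad}. Let $0<\varepsilon<1$, and let $\rho\ge0$ satisfy $\int_{B_s(x)}\rho\le\mathfrak Ms^{1+\varepsilon}$ for all balls in $\R^3$. With $\sigma=\frac\varepsilon4$ and $r_0=\frac{4+4\varepsilon}{2+\varepsilon}>2$,
\begin{equation}\label{adams}
\int_{\R^3}\rho|w|^{r_0}\dx\le c\,\mathfrak M\|w\|_{H^{1-\sigma}(\R^3)}^{r_0}.
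\end{equation}

\emph{A commutator estimate} \cite[Chapter 10]{FN}. For $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$ on $\R^3$ and $3<r<\infty$,
\begin{equation}\label{comm}
\|w\mathcal R_{ij}f-\mathcal R_{ij}(wf)\|_{H^{1-3/r}}\le c\|w\|_{H^1}\|f\|_{L^r}.
\end{equation}

\emph{Feireisl's renormalisation criterion} \cite[Chapter 6]{Fe}. Let $T_j(z)=jT_1(z/j)$, where $T_1$ is smooth and concave, $T_1(z)=z$ for $z\le1$ and $T_1(z)=2$ for $z\ge3$. Let $(\varrho_k,v_k)$ be renormalised solutions of the continuity equation which converge to $(\varrho,v)$ weakly-$*$ in $L^\infty_tL^\gamma_x\times L^2_tW^{1,2}_x$, with $\gamma>\frac65$. Then $(\varrho,v)$ is a renormalised solution provided that, for some $r>2$,
\begin{equation}\label{osc}
\sup_j\limsup_{k\to\infty}\|T_j(\varrho_k)-T_j(\varrho)\|_{L^r_{t,x}}<\infty.
\end{equation}

\section{The pressure near a rough wall}\label{sec:wall}

This section concerns the fluid equations alone, without any boundary condition. Fix $\alpha\in(0,1)$ with $\alpha\ne\frac12$, and put
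\[
\gamma_\alpha=\frac{3+\alpha}{2+\alpha},\qquad\omega=\frac{2+2\alpha}{3+2\alpha}.
\]
Constants in $\lesssim$ depend only on $\alpha$. We write $x=(x',x_3)$, and $(f)_\ell(t,x)$ is the mean of $f(t,\cdot)$ over $B_\ell(x)$.

For $L>0$ let $\mathcal Q_j=\{|t|<jL^{1/\omega},\ |x|<jL\}$. Let $\mathcal O=\mathcal Q_5\cap\{x_3>g(t,x')\}$, where
\begin{equation}\label{wall}
|g(t,x')-g(s,y')|\le L^{\alpha/2}|x'-y'|+|t-s|^\omega.
\end{equation}
Suppose that, in the sense of distributions in $\mathcal O$,
\begin{equation}\label{local}
\partial_t\varrho+\Div(\varrho v)=0,\qquad\partial_t(\varrho v)+\Div(\varrho v\otimes v)+\nabla\pi=\Div S+F.
\end{equation}
We assume that $\varrho\ge0$ is weakly continuous in time, that $\pi\ge\varrho^{\gamma_\alpha}$, and that the spatial integral of $\varrho|v|^2+\pi$ is at most $E_0$ at almost every time. Set
\[
\mathcal W(U)=\iint_U\big(\varrho|v|^2+\pi+|S|^2+|F|\big),\qquad\mathcal W=\mathcal W(\mathcal O),
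\]
and assume $\mathcal W<\infty$.

\begin{proposition}\label{prop:key}
There are $C_0=C_0(\alpha)\ge1$ and $L_0=L_0(\alpha,E_0)>0$ with the following property. Let $L\le L_0$ and $L^{1+2\alpha}\le\ell\le L^{1+\alpha}/100$, and let
\[
Z=\Big\{(t,x)\in\mathcal Q_1:\ x_3-g(t,x')\ge1000\ell,\ \int_{B_\ell(x)}\varrho(t)\ge C_0L^{1+2\alpha}\Big\}.
\]
Then
\[
\iint_Z(\pi)_\ell\lesssim|\log L|^2\frac{\ell}{L^{1+\alpha}}\,\mathcal W.
\]
\end{proposition}

The rest of the section proves this proposition.

\subsection{The cells}

To a height $s>0$ we attach a speed, a density and a pressure:
\[
w(s)=s^{1-1/\omega}=s^{-\frac1{2+2\alpha}},\qquad\varrho_*(s)=s^{-\frac{2+\alpha}{1+\alpha}},\qquad\pi_*(s)=\varrho_*(s)^{\gamma_\alpha}=s^{-\frac{3+\alpha}{1+\alpha}}.
\]
By \eqref{wall}, $w(s)$ is the largest mean speed at which the wall can move a distance $s$. Since $w^2=\varrho_*^{\gamma_\alpha-1}$, Young's inequality gives
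\begin{equation}\label{young}
\varrho\,w(s)^2\le\delta\pi+c_\delta\pi_*(s)\qquad\text{for all }\delta>0.
\end{equation}
We also put
\[
a_*(s)=\frac{s^2\pi_*(s)}{w(s)}=s^2\varrho_*(s)^{\frac{\gamma_\alpha+1}2}=s^{\frac{2\alpha-1}{2+2\alpha}}.
\]

Replacing $g$ by $\max\{g,-5L\}$ changes neither $\mathcal O$ nor $Z$ if $L$ is small. Then $Z$ is the union of $O(|\log L|)$ sets
\[
Z_d=Z\cap\{10d\le x_3-g<20d\},\qquad d=100\cdot2^j\ell,\quad j\ge0.
\]
Fix $d$ and put $D_0=L^{1+\alpha}$. Let $D$ range over the numbers $2^iD_0$, $i\ge0$, with
\[
D\le\min\{L,\ D_0d/(100\ell)\},
\]
and let $D_1$ be the largest of them. Put $r=\min\{d,D\}$. The assumptions on $\ell$ imply
\begin{equation}\label{aspect}
r\ge100\ell,\qquad L^\alpha\le r/D\le1.
\end{equation}
For a constant $\kappa\ge1$, to be fixed in Lemma \ref{lem:count}, define
\[
\bar\varrho=\kappa\varrho_*(D_0)\max\Big\{\frac{D_0^2}{r^2},\frac Dr\Big\},\qquad u=\bar\varrho^{\frac{\gamma_\alpha-1}2},\qquad\mm_D=\bar\varrho r^2D,\qquad A_D=u\,\mm_D.
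\]
Let $\theta=\frac{2+\alpha}{2+2\alpha}\in(\frac34,1)$. The maximum above is at least $(D_0/r)^{2\theta}(D/r)^{1-\theta}$, so
\[
\bar\varrho\ge\kappa\varrho_*(r)(D/r)^{1-\theta}=\kappa\varrho_*(D)(D/r)^{1+\theta}.
\]
As $(1+\theta)\frac{\gamma_\alpha+1}2>\frac74\cdot\frac76>2$, it follows that
\begin{equation}\label{threshold}
u\ge w(r),\qquad A_D\ge\kappa D\max\{a_*(r),a_*(D)\}.
\end{equation}

The cell of a point $z=(t_0,x_0)\in Z_d$ is
\[
C_D(z)=\big\{|t-t_0|<r/u,\ |x'-x_0'|<\sqrt{rD},\ |x_3-x_{0,3}|<r\big\}.
\]
We have $r/u\le r^{1/\omega}$. By \eqref{wall} and \eqref{aspect}, $g$ differs from $g(t_0,x_0')$ by at most $2r$ on the cell. Hence
\begin{equation}\label{height}
7d<x_3-g<23d\quad\text{on }C_D(z),
\end{equation}
and $C_D(z)\subset\mathcal O$. Define
\[
\mathcal A_D(z)=\iint_{C_D(z)}\Big(\frac{\varrho v_3^2+\pi}r+\frac{\varrho|v|^2}D\Big).
\]
We call $z$ \emph{$D$-heavy} if $\mathcal A_D(z)>A_D$, and \emph{$D$-light} otherwise.

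Multiples of a cell are dilations about its centre. Halving $D$ changes $A_D$ and the sides of the cell by factors which are bounded independently of $\kappa$. So there is an absolute constant $N_0$ with the following property. If the sets $\frac18C_D(z_i)$ are disjoint, then no point lies in more than $N_0$ of the cells $C_D(z_i)$, or, if $D>D_0$, in more than $N_0$ of the cells $C_{D/2}(z_i)$.

\subsection{Counting heavy cells}

\begin{lemma}\label{lem:count}
There is $\kappa=\kappa(\alpha)$ such that the following holds. If $z_1,\dots,z_n\in Z_d$ are $D$-heavy and no point lies in more than $N_0$ of the cells $C_D(z_i)$, then
\[
nA_D\le\sum_i\mathcal A_D(z_i)\lesssim\mathcal W/D.
\]
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $\kappa$. The claim is immediate if $r=D$, so let $r=d<D$. Write $z_i=(t_i,x_i)$ and $g_i=g(t_i,x_i')$, and set
\begin{gather*}
N_i(t,x')=\max\Big\{d,\ \frac{|x'-x_i'|^2}D,\ |t-t_i|^\omega\Big\},\\
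\Psi_i=\min\Big\{\Big(\frac{x_3-g_i}{N_i}-3\Big)^+,30\Big\},\qquad\Psi=\max_i\Psi_i.
\end{gather*}
For small $L$ we have $N_i\le1$ on $\mathcal Q_5$. By \eqref{wall} and \eqref{aspect},
\begin{equation}\label{gN}
|g-g_i|\le\sqrt{d/D}\sqrt{DN_i}+N_i\le2N_i.
\end{equation}
Thus $\Psi=0$ where $x_3-g\le d$.

Choose cut-offs $\xi_i$ with values in $[0,1]$ which equal $1$ on $\{|t-t_i|\le D^{1/\omega},\ |x-x_i|\le2D\}$, vanish outside $\{|t-t_i|\le2D^{1/\omega},\ |x-x_i|\le3D\}$, and satisfy $|\nabla\xi_i|\lesssim1/D$ and $|\partial_t\xi_i|\lesssim w(D)/D$. Put $\xi=\max_i\xi_i$. Then $\xi=1$ on all the cells, and $\xi\Psi e_3$ is Lipschitz with compact support in $\mathcal O$. Testing \eqref{local} with it gives
\begin{equation}\label{tested}
\iint\xi\,\mathcal T(\Psi)=-\iint\Psi\,\mathcal T(\xi)-\iint F_3\xi\Psi,
\end{equation}
where
\[
\mathcal T(f)=\varrho v_3(\partial_tf+v\cdot\nabla f)+\pi\partial_3f-\sum_lS_{3l}\partial_lf.
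\]
We have $|\supp\xi|\lesssim nD^4/w(D)$. By \eqref{young}, the right-hand side of \eqref{tested} is therefore at most a constant times
\begin{equation}\label{outer}
\frac{\mathcal W}D+\frac{\pi_*(D)}D|\supp\xi|\lesssim\frac{\mathcal W}D+nDa_*(D).
\end{equation}

The derivatives of $\Psi$ vanish almost everywhere outside $\{0<\Psi<30\}$. At almost every point of this set they are those of some $\Psi_j$ with $\Psi_j=\Psi$. Writing $N=N_j$, we have there
\[
\partial_3\Psi=\frac1N,\qquad|\nabla'\Psi|\lesssim\frac1{\sqrt{ND}},\qquad|\partial_t\Psi|\lesssim\frac{w(N)}N.
\]
Now use Young's inequality, \eqref{young}, and the bound $D|\nabla\Psi|^2\lesssim N^{-2}\le\pi_*(N)/N$. We obtain
\begin{equation}\label{pointwise}
\mathcal T(\Psi)\ge\frac{\varrho v_3^2+\pi}{2N}-c\,\frac{\varrho|v|^2+|S|^2}D-c\,\frac{\pi_*(N)}N.
\end{equation}

We integrate the last term over $\supp\xi$. The region where $N\ge D$ is covered by \eqref{outer}. For each $j$, the set $\{0<\Psi_j<30\}$ has vertical thickness $30N_j$. Moreover, $\{N_j\le s\}$ has $(t,x')$-measure $\lesssim sD\cdot s/w(s)$. Summing over dyadic $s\in[d,2D]$, the region where $N<D$ contributes at most a constant times
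\[
nD\sum_sa_*(s)\lesssim nD\big(a_*(d)+a_*(D)\big).
\]
Here we used $\alpha\ne\frac12$.

It remains to check that the good term in \eqref{pointwise} is present on every cell, whichever barrier is the largest there. On $C_D(z_i)$ we have $N_i=d$ and $x_3-g_i>9d$, so $\Psi\ge6$. By \eqref{height} and \eqref{gN}, every $j$ satisfies
\[
\frac{x_3-g_j}{N_j}\le\frac{23d}{N_j}+2\le25\quad\text{on }C_D(z_i).
\]
Hence $\Psi\le22$ on the cell, and $\Psi_j=\Psi$ forces $N_j\le4d$. Together with \eqref{threshold}, these estimates yield
\[
\sum_i\mathcal A_D(z_i)\le c_1\Big(\frac{\mathcal W}D+\frac{nA_D}\kappa\Big)
\]
with $c_1=c_1(\alpha)\ge1$. The points are heavy, so the last term can be absorbed if $\kappa=2c_1$.
\end{proof}

\subsection{Compensated integrability on light cells}

From now on $\kappa$ is fixed.

\begin{lemma}\label{lem:light}
If $C_0=C_0(\alpha)$ is large enough, then every point of $Z_d$ is $D_0$-heavy. If $z\in Z_d$ is $D$-light and $C=C_D(z)$, then
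\begin{equation}\label{light}
\iint_{Z\cap\frac14C}(\pi)_\ell\lesssim\frac\ell{D_0}\big(DA_D+\mathcal W(C)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $z=(t_0,x_0)$ be $D$-light, and put $B=A_D+\mathcal W(C)/D$. Let $j_\ell\ge0$ be a spatial mollifier supported in $B_{3\ell}$ with $j_\ell\gtrsim\ell^{-3}$ on $B_{2\ell}$. Let $\chi\ge0$ be a smooth cut-off adapted to $C$, equal to $1$ on $\frac12C$ and supported in $\frac34C$. Consider the positive semidefinite tensor
\[
\mathbb A=\chi\;j_\ell*\begin{pmatrix}\varrho&\varrho v^\top\\ \varrho v&\varrho v\otimes v+\pi\mathbb I\end{pmatrix},
\]
with indices $0,\dots,3$, where $0$ stands for time. By \eqref{local}, its divergence consists of $\chi\,j_\ell*(0,\Div S+F)$ and of terms with derivatives of $\chi$.

We have $u^2\varrho\le\pi+\bar\varrho^{\gamma_\alpha}$ and $|C|\bar\varrho^{\gamma_\alpha}/r\lesssim A_D$. Since $z$ is light, this gives
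\begin{equation}\label{budget}
\iint_C\Big(\frac{u^2\varrho+\varrho v_3^2+\pi}r+\frac{\varrho|v|^2}D\Big)\lesssim A_D.
\end{equation}
Next, $rD\le L^2\le L^{3\alpha-1}\le\ell^2\pi_*(D_0)\le\ell^2\bar\varrho^{\gamma_\alpha}$. Hence
\begin{equation}\label{visc}
\iint_C\Big(\frac{|S|}\ell+|F|\Big)\le\frac{\mathcal W(C)}D+\frac{D|C|}{\ell^2}\lesssim B.
\end{equation}
The cut-off satisfies $|\partial_t\chi|\lesssim u/r$, $|\nabla'\chi|\lesssim(rD)^{-1/2}$ and $|\partial_3\chi|\lesssim1/r$. So \eqref{budget}, \eqref{visc} and the Cauchy--Schwarz inequality give
\begin{equation}\label{rows}
\begin{gathered}
\|(\Div\mathbb A)_0\|_{L^1}\lesssim A_D/u=\mm_D,\qquad\|(\Div\mathbb A)_3\|_{L^1}\lesssim B,\\
\|(\Div\mathbb A)_i\|_{L^1}\lesssim\sqrt{D/r}\,B\quad(i=1,2).
\end{gathered}
\end{equation}

Integrating the zeroth row up to time $t_0$ shows that $\int_{B_\ell(x_0)}\varrho(t_0)\lesssim\mm_D$. Since $\mm_{D_0}=\kappa\varrho_*(D_0)D_0^3=\kappa L^{1+2\alpha}$, this is impossible for $D=D_0$ if $C_0$ is large. This proves the first claim. For the second we distinguish which term attains the maximum in $\bar\varrho$.

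\emph{Case $rD\ge D_0^2$.} Here $\mm_DD/r=\kappa L^{1+2\alpha}(D/D_0)^3$. Taking the Schur complement of $\mathbb A_{00}$ gives $\det\mathbb A\ge\chi^4(j_\ell*\varrho)(j_\ell*\pi)^3$. On $Z$ we have $j_\ell*\varrho\gtrsim L^{1+2\alpha}\ell^{-3}$. Thus \eqref{serre} with $N=4$ and \eqref{rows} imply
\[
\frac{L^{(1+2\alpha)/3}}\ell\iint_{Z\cap\frac14C}(\pi)_\ell\lesssim\Big(\frac{\mm_DD}r\Big)^{1/3}B,
\]
which is \eqref{light}.

\emph{Case $rD<D_0^2$.} Here $\mm_D=\kappa L^{1+2\alpha}D/D_0$. Integrate $(\mathbb A_{ij})_{i,j\in\{0,3\}}$ over $x'$. This gives a $2\times2$ tensor in the variables $(t,x_3)$, whose divergence is controlled by the first line of \eqref{rows}. Now \eqref{serre} with $N=2$ yields
\[
\iint\Big(\int\chi\,j_\ell*\varrho\dx'\Big)\Big(\int\chi\,j_\ell*\pi\dx'\Big)\dx_3\dt\lesssim\mm_DB.
\]
Suppose that the plane with given $(t,x_3)$ meets $Z\cap\frac14C$. Then $\chi\,j_\ell*\varrho\gtrsim L^{1+2\alpha}\ell^{-3}$ on a disc of radius $\ell$ in this plane, so the first factor is $\gtrsim L^{1+2\alpha}/\ell$. Again \eqref{light} follows.
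\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

For $D_0<D\le D_1$, let $Z_{d,D}$ be the set of points of $Z_d$ which are $D$-light and $\frac D2$-heavy. Let $Z_d'$ be the set of $D_1$-heavy points. These sets cover $Z_d$, because all points are $D_0$-heavy. There are $O(|\log L|^2)$ of them in total. It suffices to bound the integral of $(\pi)_\ell$ over each by $c\ell\mathcal W/D_0$.

Choose a maximal family $z_1,\dots,z_n\in Z_{d,D}$ such that the sets $\frac18C_D(z_i)$ are disjoint. Then the sets $\frac14C_D(z_i)$ cover $Z_{d,D}$. Lemma \ref{lem:count}, applied with $D/2$, gives $nA_D\lesssim\mathcal W/D$. Summing \eqref{light} gives the desired bound.

Finally, suppose that $Z_d'$ is not empty, and let $D=D_1$. A point $z\in Z_d'$ satisfies $A_D<\mathcal A_D(z)\le4E_0/u$. Using $\bar\varrho\ge\varrho_*(D_0)D/r$ and \eqref{aspect}, we get
\[
4E_0\ge\bar\varrho^{\gamma_\alpha}r^2D\ge L^{-3-\alpha}(r/D)^{2-\gamma_\alpha}D^3\ge L^{-\alpha(\gamma_\alpha-1)}(D/L)^3.
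\]
For small $L$ this forces $D_1<L/2$, and therefore $D_1=D_0d/(100\ell)$. Cover $Z_d'$ as before. By Lemma \ref{lem:count},
\[
\iint_{Z_d'}(\pi)_\ell\le\sum_i\iint_{C_{D_1}(z_i)}\pi\le d\sum_i\mathcal A_{D_1}(z_i)\lesssim\frac d{D_1}\mathcal W=\frac{100\ell}{D_0}\mathcal W.
\]
This completes the proof. \qed

\section{The problem with artificial pressure}\label{sec:approx}

\subsection{A priori analysis}

Let $\beta=\max\{\gamma,3\}+1$ and
\[
p_k(z)=p(z)+k^{-\beta-1}z^\beta,\qquad\varrho_{0,k}=\min\{\varrho_0,k\},\qquad m_{0,k}=m_0\sqrt{\varrho_{0,k}/\varrho_0}.
\]
The corresponding initial energies converge to $\mathscr E_0$. Theorem \ref{thm:BKS} provides solutions $(\eta_k,v_k,\varrho_k)$ on intervals $(0,T^{(k)})$. We write $m_k=\varrho_kv_k$ and $\mathcal S_k(t)=\eta_k(t,\overline Q)$, and $\mathcal L_k$ is the fluid part of \eqref{mom}. Since $\beta\ge2$, the densities are renormalised solutions on $\R^3$ by \cite{DL}.

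The energy inequality, Gronwall's lemma, (S), (R) and Korn's inequality in $W_0^{1,2}(\Omega)$ give
\begin{equation}\label{apriori}
\begin{gathered}
\operatorname*{ess\,sup}_t\Big(\int_\Omega\big(\varrho_k|v_k|^2+\varrho_k^\gamma+p_k(\varrho_k)\big)\dx+E(\eta_k)+\|\eta_k\|_{W^{2,q}}\Big)\le c,\\
\int_0^{T^{(k)}}\big(\|v_k\|_{W^{1,2}(\Omega)}^2+\|\partial_t\eta_k\|_{W^{1,2}(Q)}^2\big)\dt\le c.
\end{gathered}
\end{equation}
We pass to subsequences without further mention. Extend $\eta_k$ as a constant after $T^{(k)}$. Then $T^{(k)}\to T^{(\infty)}$ and $\eta_k\to\eta$ in $C([0,T];C^1(\overline Q))$. Also $\eta_k(t)\rightharpoonup\eta(t)$ in $W^{2,q}$, and $\eta(t)\in\mathcal E$.

Let $T_*$ be the first time at which $\eta$ is not collision-free, or $T_*=T$ if there is none. Being collision-free is an open condition, so $0<T_*\le T^{(\infty)}$. Fix $T'<T_*$ and let $k$ be large. On $(0,T')$ we have
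\begin{gather*}
v_k\rightharpoonup v\ \text{ in }L^2_tW^{1,2}_0,\qquad\partial_t\eta_k\rightharpoonup\partial_t\eta\ \text{ in }L^2_tW^{1,2},\\
\varrho_k\to\varrho\ \text{ in }C_w([0,T'];L^\gamma),\qquad m_k\rightharpoonup^*m\ \text{ in }L^\infty_tL^{\frac{2\gamma}{\gamma+1}}.
\end{gather*}
Since $\gamma>\frac65$, the space $L^\gamma(\Omega)$ embeds compactly into $W^{-1,2}$, and so $m=\varrho v$. Equation \eqref{con} passes to the limit. So does the condition $\varrho=0$ on the solid, and, after a change of variables, the relation $v\circ\eta=\partial_t\eta$.

Below, $J\subset(0,T')$ is a compact interval and $K\subset\Omega$ is compact. We call $J\times K$ \emph{interior} if $K\subset\Omega(t)$ for all $t\in J$. Constants may depend on $J$ and $K$, but not on $k$. By \eqref{gamma} we can fix $\alpha\in(0,\alpha_0)$ with $\alpha\ne\frac12$ and $\gamma>\gamma_\alpha$. Put
\[
\gamma_1=\min\{\gamma,\tfrac32\},\qquad\varepsilon=\tfrac14(\gamma_1-\gamma_\alpha)>0.
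\]

\subsection{The interface}

\begin{lemma}\label{lem:chart}
There is $R_0>0$ such that the following holds for large $k$. Let $t_*\in J$ and $x_*\in\partial\mathcal S_k(t_*)$ with $\dist(x_*,K)\le R_0$. Use orthonormal coordinates centred at $x_*$ in which $e_3$ is the outer normal of the solid. Then, for $|t-t_*|<R_0$, the solid is given in $B_{R_0}$ by $x_3\le h(t,x')$, where $\nabla h(t_*,0)=0$ and
\begin{equation}\label{chart}
\|h(t)\|_{C^{1,\alpha_0}}\le c,\qquad\|h(t)-h(s)\|_{L^4}\le c\,\Big|\int_s^t\|\partial_t\eta_k\|_{W^{1,2}}\Big|.
\end{equation}
\end{lemma}

\begin{proof}
The maps $\eta(t)$, $t\le T'$, form a compact family of $C^1$ embeddings. So the maps $\eta_k(t)$ are uniformly bi-Lipschitz. They are also bounded in $C^{1,\alpha_0}$ and equicontinuous in time with values in $C^1$. As $P$ is mapped to $\partial\Omega$, only a fixed compact part of $M$ comes close to $K$. The implicit function theorem gives $h$ and the first bound.

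If $\eta_k(s,y)=(x',h(s,x'))$, then $\eta_k(t,y)$ lies on the Lipschitz graph of $h(t)$. Thus $|h(t,x')-h(s,x')|\le c|\eta_k(t,y)-\eta_k(s,y)|$. The map $x'\mapsto y$ is bi-Lipschitz, and the trace embedding $W^{1,2}(Q)\to L^4(\partial Q)$ gives the second bound.
\end{proof}

For $\Lambda\ge1$ we define the set of good times
\[
\mathcal G_k^\Lambda=\Big\{t\in J:\ \int_{(t-s,t+s)\cap(0,T')}\|\partial_t\eta_k\|_{W^{1,2}}\le\Lambda s\ \text{ for all }s>0\Big\}.
\]
The maximal inequality gives $|J\setminus\mathcal G_k^\Lambda|\le c/\Lambda$. On a disc, a function $f$ which is bounded in $C^{1,\alpha_0}$ obeys the interpolation inequalities
\[
\|f\|_\infty\le c\|f\|_{L^4}^{\omega_0},\qquad\|\nabla f\|_\infty\le c\|f\|_\infty^{\frac{\alpha_0}{1+\alpha_0}},\qquad\omega_0=\frac{2+2\alpha_0}{3+2\alpha_0}>\omega.
\]
So if $s\in\mathcal G_k^\Lambda$ and $|t-s|$ is small in terms of $\Lambda$, then
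\begin{equation}\label{good}
\|h(t)-h(s)\|_\infty\le|t-s|^\omega,\qquad\|\nabla h(t)-\nabla h(s)\|_\infty\le c|t-s|^{\frac{\omega\alpha_0}{1+\alpha_0}}.
\end{equation}

\subsection{A Morrey estimate for the density}

\begin{proposition}\label{prop:morrey}
Let $\mathfrak M_k(t)=\sup_{x\in\R^3,\,s>0}s^{-1-\varepsilon}\int_{B_s(x)\cap K}\varrho_k(t)$. Then
\[
\int_{\mathcal G_k^\Lambda}\mathfrak M_k\dt\le c(\Lambda).
\]
If $J\times K$ is interior, then $\int_J\mathfrak M_k\dt\le c$.
\end{proposition}

\begin{proof}
Write $\mathcal G=\mathcal G_k^\Lambda$, or $\mathcal G=J$ in the interior case. Constants may depend on $\Lambda$. Let $K'$ be a small compact neighbourhood of $K$, and let $\nu=\frac{1+\alpha}{1+2\alpha}$.

\emph{Step 1: balls away from the solid.} For small $\ell$ and $0<\mm\le\ell$, let $Y(t)$ be the set of $x\in K'$ with $\dist(x,\mathcal S_k(t))\ge1000\ell$ and $\int_{B_\ell(x)}\varrho_k(t)\ge\mm$. We claim that
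\begin{equation}\label{global}
\int_{\mathcal G}\int_{Y(t)}(\varrho_k)_\ell^{\gamma_1}\dx\dt\le c|\log\mm|^2\,\ell\,\mm^{-\nu}.
\end{equation}
Define $L$ by $\mm=C_0L^{1+2\alpha}$. If $\ell>L^{1+\alpha}/100$, then \eqref{global} follows from \eqref{apriori}. Otherwise, cover $\mathcal G\times K'$ by translates of $\mathcal Q_1$ centred in this set, such that the translates of $\mathcal Q_5$ have bounded overlap. In the fluid, \eqref{local} holds with $\pi=p_k(\varrho_k)+c$. For a suitable constant $c$ we have $\pi\ge\varrho_k^{\gamma_\alpha}$ and $\varrho_k^{\gamma_1}\le c'\pi$. We apply Proposition \ref{prop:key} in each cylinder, with Lemma \ref{lem:chart} used for $K'$.

Let $(t_*,\bar x)$ be the centre of a cylinder. Suppose that $\dist(\bar x,\partial\mathcal S_k(t_*))\ge R_0/2$, or that we are in the interior case. For small $L$ the cylinder then lies in the solid, and can be ignored, or it lies in the fluid, and we take $g=-5L$.

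In the remaining case use the chart at the nearest interface point, so that $\bar x$ lies on the vertical axis. Since $t_*$ is a good time, \eqref{chart} and \eqref{good} give $|\nabla h|\le cL^{\alpha_0/(1+\alpha_0)}\le L^{\alpha/2}$ on the cylinder, for small $L$. Hence
\[
g(t,x')=\sup_{|s-t_*|<5L^{1/\omega}}\big(h(s,x')-|t-s|^\omega\big)
\]
satisfies \eqref{wall} and $g\ge h$. By \eqref{good}, $g=h$ at good times. So the points of the small cylinder with $t\in\mathcal G$ and $x\in Y(t)$ belong to $Z$. Summing over the cylinders and using Jensen's inequality proves \eqref{global}.

\emph{Step 2: arbitrary balls.} Let $s$ be small and $x_0\in K$. Let $\ell$ range over the numbers $2^{-j}s$ in $[s^{1+\alpha},s]$. We split the fluid part of $B_s(x_0)$ according to the distance from $\mathcal S_k(t)$:
\[
W_s=\{\dist\ge2000s\},\qquad W_\ell=\{2000\ell\le\dist<4000\ell\}\quad(\ell<s).
\]
The remainder has volume at most $cs^{3+\alpha}$. Since $(3+\alpha)(1-1/\gamma_\alpha)=1$, H\"older's inequality bounds its mass by $cs^{(3+\alpha)(1-1/\gamma_1)}\le cs^{1+2\varepsilon}$.

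The $\ell$-neighbourhood of $W_\ell$ has volume at most $cs^2\ell$, and the integral of $(\varrho_k)_\ell$ over it dominates the mass of $W_\ell$. We take $\mm=\ell^2s^{2\varepsilon-1}\le\ell$ and split this integral according to $Y(t)$. This gives
\begin{equation}\label{layer}
\int_{W_\ell}\varrho_k\dx\le cs^{1+2\varepsilon}+c\Big((s^2\ell)^{\gamma_1-1}\int_{Y(t)}(\varrho_k)_\ell^{\gamma_1}\dx\Big)^{1/\gamma_1}.
\end{equation}
The right-hand side does not depend on $x_0$. We have
\[
(s^2\ell)^{\gamma_\alpha-1}\ell^{1-2\nu}s^\nu\le s^{\gamma_\alpha}\qquad\text{for }s^{1+\alpha}\le\ell\le s.
\]
Indeed, it suffices to check the endpoints. There is equality at $\ell=s^{1+\alpha}$. At $\ell=s$ the inequality says $\nu\le2(\gamma_\alpha-1)$, which is equivalent to $\alpha^2\le\alpha$. By \eqref{global}, the integral over $\mathcal G$ of the bracket in \eqref{layer} is therefore at most
\[
c|\log s|^2s^{\gamma_\alpha+3(\gamma_1-\gamma_\alpha)-2\varepsilon}=c|\log s|^2s^{\gamma_1+6\varepsilon}\le cs^{\gamma_1(1+2\varepsilon)}.
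\]
Summing over $\ell$, we find
\[
\int_{\mathcal G}\sup_{x_0\in K}\int_{B_s(x_0)}\varrho_k\dx\dt\le c|\log s|\,s^{1+2\varepsilon}.
\]
Multiply by $s^{-1-\varepsilon}$ and sum over small dyadic $s$. Larger radii are controlled by the total mass.
\end{proof}

\subsection{Estimates in a boundary layer}

Proposition \ref{prop:morrey} gives no information near the interface at the remaining times. The next lemma holds without excluding any times. Its first part adapts the boundary test functions of \cite{Ku,BS}.

\begin{lemma}\label{lem:layer}
There is $\varepsilon'>0$ such that the following holds.
\begin{itemize}
\item[(a)] Let $U_k(d)=\{(t,x):0<\dist(x,\mathcal S_k(t))<d\}$, and let $J'\times K'$ be a compact neighbourhood of $J\times K$ in $(0,T')\times\Omega$. For small $d_0$,
\[
\iint_{(J\times K)\cap U_k(d_0)}p_k(\varrho_k)\le c\iint_{(J'\times K')\cap U_k(cd_0)}\big(\varrho_k|v_k|^2+|\nabla v_k|\big)+cd_0^{\varepsilon'}.
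\]
\item[(b)] Let $b_k$ be supported in $J\times K$ and bounded in $L^\infty_tW^{2,q}\cap W^{1,2}_tL^6$. If $b_k\to0$ in $W^{1,2}_tL^2$, then $\mathcal L_k(b_k)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The functional $\mathcal L_k$ vanishes on functions with compact support in the fluid region, and on those supported in the solid. By a partition of unity it suffices to work inside a chart from Lemma \ref{lem:chart}. A superscript $L$ denotes spatial mollification at scale $L$ with an even kernel.

Let $d=L^{1+\alpha}$. For small $L$ we have $|h-h^L|\le cL^{1+\alpha_0}\le d/4$. Put
\[
\chi_L=\min\Big\{\frac{(x_3-h^L-d/2)^+}{2d},1\Big\}.
\]
Then $\chi_L=0$ for $x_3-h\le d/4$, and $\chi_L=1$ for $x_3-h\ge3d$. Moreover, $\partial_3\chi_L\ge0$ everywhere, and $\partial_3\chi_L=1/(2d)$ for $d\le x_3-h\le2d$. Finally, $|\nabla\chi_L|\le c/d$ and $|\partial_t\chi_L|\le|\partial_th^L|/d$.

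Let $\Sigma=\{0<x_3-h<3d\}$ and $s=\frac{2\gamma_1}{\gamma_1-1}$. Then $6\le s<2(3+\alpha)$, and $m_k$ is bounded in $L^\infty_tL^{s'}$. A cube of side $L$ meets $\Sigma$ in volume at most $3L^2d$. On this cube, $|f^L|$ is bounded by $cL^{-1/2}$ times a local $L^6$ norm of $f$, and $|\partial_th^L|$ by $cL^{-1/2}$ times a local $L^4$ norm of $\partial_th$. Summing $s$-th powers over the cubes gives, at almost every time,
\begin{equation}\label{thin}
\int_\Sigma|m_k|\big(|f^L|+|\partial_th^L|\big)\dx\le cL^{\frac{3+\alpha}s-\frac12}\big(\|f\|_{L^6}+\|\partial_t\eta_k\|_{W^{1,2}}\big).
\end{equation}
The exponent of $L$ is positive.

(a) Test with $d\,\xi\chi_Le_3$, where $\xi\ge0$ is a smooth space-time cut-off in the chart. By \eqref{apriori} and \eqref{thin},
\[
\iint_{\{d\le x_3-h\le2d\}}\xi p_k(\varrho_k)\le c\iint_{\{d/4\le x_3-h\le3d\}}\xi\big(\varrho_k|v_k|^2+|\nabla v_k|\big)+cd^{\varepsilon'}.
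\]
Sum over dyadic $d\le cd_0$. The layers on the right have bounded overlap.

(b) Let $\varphi=b_k^L-b_k^{2L}$. Since $W^{2,q}\subset C^{1,\alpha_0}$, we have $|\varphi|+L|\nabla\varphi|\le cL^{1+\alpha_0}$. As $\mathcal L_k(\chi_L\varphi)=0$, we may replace $\varphi$ by $\tilde\varphi=(1-\chi_L)\varphi$. In the fluid, $\tilde\varphi$ vanishes outside $\Sigma$, and
\[
|\nabla\tilde\varphi|\le cL^{\alpha_0-\alpha},\qquad|\partial_t\tilde\varphi|\le c|\partial_th^L|+|(\partial_tb_k)^L|+|(\partial_tb_k)^{2L}|.
\]
Now \eqref{apriori} and \eqref{thin} give $|\mathcal L_k(b_k^L-b_k^{2L})|\le cL^{\varepsilon'}$. For fixed $k$ we have $m_k\in L^\infty_tL^{6/5}$, so $\mathcal L_k(b_k^L)\to\mathcal L_k(b_k)$ as $L\to0$. Summing over dyadic scales yields $|\mathcal L_k(b_k-b_k^L)|\le cL^{\varepsilon'}$, uniformly in $k$. For fixed $L$, \eqref{apriori} implies $\mathcal L_k(b_k^L)\to0$ as $k\to\infty$.
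\end{proof}

\section{Removal of the artificial pressure}\label{sec:limit}

\subsection{The convective term}

Let $\sigma$ and $r_0$ be as in \eqref{adams}.

\begin{lemma}\label{lem:kinetic}\
\begin{itemize}
\item[(a)] If $J\times K$ is interior, then
\begin{equation}\label{mw}
\iint_{J\times K}(|m_k|+|m|)|w|\le c\|w\|_{L^2(J;H^{1-\sigma})}.
\end{equation}
If moreover $w_k\rightharpoonup w$ in $L^2(J;H^{1-\sigma/2})$, then $m_kw_k\to mw$ as distributions in the interior of $J\times K$.
\item[(b)] For every compact $K\subset\Omega$, the sequence $\varrho_k|v_k|^2$ is equi-integrable on $(0,T')\times K$, and $\varrho_kv_k\otimes v_k\rightharpoonup\varrho v\otimes v$ in $L^1((0,T')\times K)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{apriori} and \eqref{adams},
\[
\int_K|m_k||w|\dx\le c\Big(\int_K\varrho_k|w|^{r_0}\dx\Big)^{1/r_0}\le c\,\mathfrak M_k^{1/r_0}\|w\|_{H^{1-\sigma}}.
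\]
Since $r_0>2$, Proposition \ref{prop:morrey} gives \eqref{mw} for $m_k$. It follows for $m$ by lower semicontinuity.

Let $\zeta$ be a test function in the interior of $J\times K$. By \eqref{mw}, replacing $w_k$ by $w_k^L$ changes $\iint\zeta m_kw_k$ by $O(L^{\sigma/2})$, and the same holds in the limit. The momentum equation bounds $\partial_t(\zeta m_k)$ in $L^2_tH^{-3}$. Hence $(\zeta m_k)^L\to(\zeta m)^L$ in $L^2$ for fixed $L$, and the claim follows.

(b) Consider the times $t\in\mathcal G_k^\Lambda$ at which $\mathfrak M_k+\|v_k\|_{W^{1,2}}\le\Lambda'$. At these times, \eqref{adams} bounds $\int_K\varrho_k|v_k|^{r_0}$. So
\[
\varrho_k|v_k|^2=(\varrho_k|v_k|^{r_0})^{2/r_0}\varrho_k^{1-2/r_0}
\]
is bounded in $L^s(K)$ for some $s>1$. The other times have measure at most
\[
|(0,T')\setminus J|+c/\Lambda+c(\Lambda)/\Lambda'.
\]
This is small if we choose first $J$, then $\Lambda$, then $\Lambda'$. By \eqref{apriori}, their contribution is small as well. This proves equi-integrability.

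Part (a) with $w_k=v_k$ identifies the weak limit in the open fluid region. In the open solid region the limit is zero, and the interface is a null set.
\end{proof}

\subsection{The pressure}

We use the effective viscous flux method of \cite{Li,FNP}. The observation that a fractional bound such as \eqref{mw} can replace the condition $\gamma>\frac32$ in this method is due to Liu and Zhang \cite[Section 2]{LZ}.

\begin{lemma}\label{lem:pressure}
The limit density is a renormalised solution, and $\varrho_k\to\varrho$ in $L^1((0,T')\times\Omega)$. For every compact $K\subset\Omega$ we have $p_k(\varrho_k)\to p(\varrho)$ in $L^1((0,T')\times K)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a test function.} Let $r=6/\sigma$ and $\bar\mu=\lambda+\frac43\mu$. Let $\zeta\ge0$ be a test function in an interior cylinder. We omit the index $k$ and write $\pi$ for the pressure. Let $f\in L^\infty$ and $G\in L^2$ be supported in $\overline\Omega$, with $\partial_tf+\Div(fv)=G$. Testing the momentum equation with $\zeta\nabla\Delta^{-1}f$ gives
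\begin{equation}\label{flux0}
\iint\zeta(\pi-\bar\mu\Div v)f=-\iint\zeta\,m\cdot W-\iint\mathbf a\cdot\nabla\Delta^{-1}f,
\end{equation}
where
\[
W_i=\sum_j\big(v_j\mathcal R_{ij}f-\mathcal R_{ij}(v_jf)\big)+\partial_i\Delta^{-1}G.
\]
The vector $\mathbf a$ is a linear combination of $m$, $\varrho v\otimes v$, $\pi$, $\nabla v$ and $\varrho f_f$, with coefficients made of $\zeta$ and its first derivatives. By \eqref{comm} and Sobolev's embedding, we have locally in space
\begin{equation}\label{W}
\|W\|_{H^{1-\sigma/2}}\le c\|v\|_{H^1}\|f\|_{L^r}+c\|G\|_{L^{\frac{2r}{r+2}}},\qquad\|\nabla\Delta^{-1}f\|_\infty\le c\|f\|_{L^r}.
\end{equation}
To justify \eqref{flux0}, replace $f$ by $f^L$. The commutator lemma of \cite{DL} shows that the corresponding source tends to $G$ in $L^2$. Then \eqref{mw} and \eqref{W} allow us to let $L\to0$. This argument only needs $\pi$ and $\varrho|v|^2$ to be integrable, so it also applies to the limit equation.

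\emph{Step 2: equi-integrability.} Take $f=\Theta(\varrho_k)$ with $\Theta(z)=T_j((1+z)^{1/r}-1)$, so that $G=(\Theta(\varrho_k)-\varrho_k\Theta'(\varrho_k))\Div v_k$. By \eqref{apriori}, \eqref{mw} and \eqref{W}, all terms in \eqref{flux0} other than $\iint\zeta\pi f$ are bounded uniformly in $j$ and $k$. Letting $j\to\infty$ gives
\[
\iint\zeta\,p_k(\varrho_k)\varrho_k^{1/r}\le c.
\]
Near the interface we use Lemma \ref{lem:layer}(a). By Lemma \ref{lem:kinetic}(b), its right-hand side tends to zero with $d_0$, uniformly in $k$. Times outside $J$ are handled by \eqref{apriori}. Thus $p_k(\varrho_k)$ is equi-integrable on $(0,T')\times K$. The artificial pressure tends to zero in measure, and therefore in $L^1((0,T')\times K)$.

\emph{Step 3: the effective viscous flux.} Bars denote weak limits. On interior cylinders, the limit momentum equation holds with the pressure $\overline p$. Take $f_k=T_j(\varrho_k)$. Then $f_k\to\overline{T_j}$ in $C_w([0,T'];L^r)$, hence in $C([0,T'];H^{-1})$. It follows that $\nabla\Delta^{-1}f_k$ converges locally uniformly, and that $f_kv_k$ and $v_k\mathcal Rf_k$ converge weakly to the products of the limits. So $W_k$ converges weakly to the corresponding expression in the limit functions.

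By Lemma \ref{lem:kinetic}(a) we can pass to the limit in \eqref{flux0}. We compare the result with \eqref{flux0} for the limit equation and $f=\overline{T_j}$, and obtain
\begin{equation}\label{flux}
\bar\mu\big(\overline{T_j\Div v}-\overline{T_j}\Div v\big)=\overline{pT_j}-\overline p\,\overline{T_j}\ge0.
\end{equation}
The sign comes from the monotonicity of $p$ and $T_j$. Both sides vanish in the solid, so \eqref{flux} holds almost everywhere in $(0,T')\times\Omega$.

\emph{Step 4: strong convergence.} For small $c_0>0$, the function $p(z)-c_0z^\gamma+c_0\min\{z,1\}^\gamma$ is nondecreasing. Since $z^\gamma$ is convex and $T_j$ is concave, it follows that
\[
\overline{pT_j}-\overline p\,\overline{T_j}+c_0\varrho\ge c_0\big(\overline{\varrho^\gamma T_j}-\overline{\varrho^\gamma}\,\overline{T_j}\big)\ge c_0\,\overline{|T_j(\varrho_k)-T_j(\varrho)|^{\gamma+1}}.
\]
The integral of the left-hand side of \eqref{flux} is at most $c\limsup_k\|T_j(\varrho_k)-T_j(\varrho)\|_{L^2}$. Hence \eqref{osc} holds with exponent $\gamma+1>2$, and $\varrho$ is a renormalised solution.

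We renormalise both continuity equations with $\Theta_j(z)=z\int_1^zT_j(s)s^{-2}\,\mathrm ds$ and integrate over $(0,t)\times\R^3$. The initial densities converge in $L^\gamma$, so \eqref{flux} gives
\[
\limsup_{k\to\infty}\int_\Omega\big(\Theta_j(\varrho_k)-\Theta_j(\varrho)\big)(t)\dx\le\int_0^t\int_\Omega\big(T_j(\varrho)-\overline{T_j}\big)\Div v.
\]
As $j\to\infty$, the difference $T_j(\varrho)-\overline{T_j}$ tends to zero in $L^1$, and by \eqref{osc} also in $L^2$. Therefore $\limsup_k\int\varrho_k\log\varrho_k\le\int\varrho\log\varrho$ at each time. Strict convexity gives $\varrho_k\to\varrho$ in $L^1$. The convergence of the pressure follows from Step 2 and Vitali's theorem.
\end{proof}

\subsection{The solid}\label{sec:solid}

We follow the monotonicity argument of \cite{BeKS}. Lemma \ref{lem:layer}(b) allows us to carry it up to the interface.

For fixed $k$, mollification extends \eqref{mom} to all $b\in L^\infty_tW^{2,q}\cap W^{1,2}_tL^6$ with compact support in $(0,T')\times\Omega$. In particular, we may take $b=\phi\circ\eta_k^{-1}$ with $\phi\in C_c^\infty((0,T')\times Q)$. Weak continuity and homogeneity in (R) imply $\|D_2R(\eta_k,b)\|\le c\|b\|_{W^{1,2}}$. So $\partial_t^2\eta_k$ is bounded in $L^2_t(W_0^{2,q})'$, and the Aubin--Lions lemma yields
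\begin{equation}\label{strongv}
\partial_t\eta_k\to\partial_t\eta\quad\text{in }L^2((0,T')\times Q).
\end{equation}

Let $\psi\in C_c^\infty((0,T')\times(\overline Q\setminus P))$. We claim that
\begin{equation}\label{minty}
\int_0^{T'}\langle DE(\eta_k)-DE(\eta),\psi(\eta_k-\eta)\rangle\dt\to0.
\end{equation}
Extend $\eta_k$ and $\eta$ to $\R^3$ by Stein's extension operator, which is bounded on $L^2$, $W^{1,2}$ and $W^{2,q}$. By a partition of unity, we may assume that $\psi$ is supported in a small cylinder on which the extended maps $\eta_k(t)$ are uniformly bi-Lipschitz, with values in a compact subset of $\Omega$. Put $\phi_k=\psi(\eta_k-\eta)$ and $b_k=\phi_k\circ\eta_k^{-1}$, using the local inverse, and extend $b_k$ by zero. If the cylinder is small, no other part of the solid meets the support of $b_k$, so $b_k\circ\eta_k=\phi_k$ on $Q$.

The sequence $b_k$ is bounded in $L^\infty_tW^{2,q}$ and tends to zero in $C_tC^1_x$. Moreover,
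\[
\partial_tb_k=(\partial_t\phi_k)\circ\eta_k^{-1}-\nabla b_k\,\big((\partial_t\eta_k)\circ\eta_k^{-1}\big).
\]
This is bounded in $L^2_tL^6$, and it tends to zero in $L^2$ by \eqref{strongv}. Lemma \ref{lem:layer}(b) gives $\mathcal L_k(b_k)\to0$. The inertia, dissipation and force terms of the solid in \eqref{mom} tend to zero as well. So does $\int\langle DE(\eta),\phi_k\rangle\dt$, by weak convergence. This proves \eqref{minty}.

Now take for $\psi$ the product of a time cut-off and a function $\psi_0$ as in (M). The pairing with $\psi_0$ is bounded in $t$ and $k$, and its lower limit is nonnegative at every time. By \eqref{minty} it tends to zero in $L^1_{\rm loc}(0,T')$. Along a diagonal subsequence it tends to zero at almost every time, for all $\psi_0$ in a countable $C^2$-dense family, and hence for all $\psi_0$. By (M), $\eta_k(t)\to\eta(t)$ in $W^{2,q}$ for almost every $t$. For $b\in C_c^\infty([0,T')\times\Omega)$, (S) and dominated convergence give
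\begin{equation}\label{DE}
\int_0^{T'}\langle DE(\eta_k),b\circ\eta_k\rangle\dt\to\int_0^{T'}\langle DE(\eta),b\circ\eta\rangle\dt.
\end{equation}
For the energy \eqref{model} one can argue directly. If $\psi\ge0$, the integral in \eqref{minty} is at least $c\iint\psi|\nabla^2(\eta_k-\eta)|^q-o(1)$. This gives strong convergence away from $P$, which suffices for \eqref{DE} because $b\circ\eta_k$ vanishes in a fixed neighbourhood of $P$.

We turn to the dissipation. By \eqref{strongv} we may assume that $\partial_t\eta_k(t)\to\partial_t\eta(t)$ in $L^2$ for almost every $t$. Replace $\partial_t\eta_k(t)$ by $\partial_t\eta(t)$ whenever its $W^{1,2}$ norm exceeds $\Lambda$. This affects a set of times of measure $O(\Lambda^{-2})$, so it changes the left-hand side of \eqref{DR} below by $O(1/\Lambda)$. The modified sequence converges weakly in $W^{1,2}$ at almost every time. Using (R) and dominated convergence, and then letting $\Lambda\to\infty$, we obtain
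\begin{equation}\label{DR}
\int_0^{T'}\langle D_2R(\eta_k,\partial_t\eta_k),b\circ\eta_k\rangle\dt\to\int_0^{T'}\langle D_2R(\eta,\partial_t\eta),b\circ\eta\rangle\dt.
\end{equation}

Finally, fix a time and let $w_k\rightharpoonup w$ in $W^{1,2}(Q)$. By (R),
\[
R(\eta_k,w_k)-R(\eta_k,w_k-w)=\int_0^1\langle D_2R(\eta_k,w_k-w+sw),w\rangle\,\mathrm ds\to R(\eta,w).
\]
Since $R$ is nonnegative and coercive, this shows that
\begin{equation}\label{Rlsc}
R(\eta,\partial_t\eta)\le\liminf_{k\to\infty}R(\eta_k,\partial_t\eta_k)\quad\text{at almost every time.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

A diagonal argument with $T'\uparrow T_*$ defines $(\eta,v,\varrho)$ on $(0,T_*)$. It has the required regularity, because the constants in \eqref{apriori} do not depend on $T'$. We have already obtained the coupling conditions and the continuity equation \eqref{con}, and Lemma \ref{lem:pressure} gives its renormalised form.

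Let $b\in C_c^\infty([0,T_*)\times\Omega)$. The indicator functions of the fluid domains converge almost everywhere. Together with Lemmas \ref{lem:kinetic} and \ref{lem:pressure}, this gives $\mathcal L_k(b)\to\mathcal L(b)$. The solid terms converge by \eqref{strongv}, \eqref{DE} and \eqref{DR}, and $m_{0,k}\to m_0$ in $L^1$. Hence \eqref{mom} holds.

To obtain \eqref{ene}, integrate the approximate energy inequalities against a nonnegative test function in $s$. The right-hand sides converge. The left-hand sides are lower semicontinuous, by convexity for the kinetic energies and the fluid dissipation, and by Fatou's lemma together with Lemma \ref{lem:pressure}, (S) and \eqref{Rlsc} for the other terms. The statement about $T_*$ holds by its definition. \qed

\end{document}
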